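# An Elementary Proof of the Maximum Likelihood Error Bound for Thurstone Choice Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider maximum likelihood estimation of item strengths in a Thurstone choice model, where each observation records the winner among two or more items. Vojnović and Yun (2017) bounded the mean squared error in terms of the algebraic connectivity of a weighted comparison graph. Their proof uses a vector Azuma–Hoeffding inequality, a matrix Chernoff inequality, and an entrywise computation of Hessians.

We prove their theorem, with its constants, without these tools. Two short estimates control the likelihood ratio at a single parameter value, and a comparison of volumes passes to the maximizer. Markov's inequality is the only tail bound used. The argument also shows that the theorem's sample size condition can be dropped.

## 1. Introduction

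We consider the problem of estimating the strengths of $n$ items from $m$ comparisons, each of which reveals only its winner. In a Thurstone choice model, the winner is the item whose strength plus independent noise is largest.

The main result of Vojnović and Yun (2017), the second theorem of their Section 3.2, bounds the mean squared error of the maximum likelihood estimator. It allows a general noise distribution and comparison sets that are random and of different sizes. Its proof compares the gradient of the log-likelihood with the second smallest eigenvalue of its negative Hessian. Both quantities are random, so each needs its own concentration inequality. The eigenvalue estimate also requires a lower bound on $m$.

This paper makes the following contributions.

We give a self-contained proof that estimates neither quantity (Theorem 2). The main observation is that the choice probabilities sum to one at the midpoint of two parameter vectors. Together with the assumed curvature, this bounds the expected square root of the likelihood ratio directly in terms of the *expected* Laplacian of the comparison graph. No random matrix has to concentrate, and no condition on $m$ arises.

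We also show that the method recovers, with their constants, the separate bounds of Vojnović and Yun for pair comparisons and for the Luce model (Theorem 5). Finally, it gives a bound without the factor $\log n$ (Section 4).

### 1.1 Related Work

The model goes back to Thurstone (1927) and contains that of Luce (1959). Error bounds in terms of a graph Laplacian were obtained by Hajek et al. (2014) for the Plackett–Luce model. Bounds without a logarithmic factor were obtained by Shah et al. (2016) for fixed comparison sets under strong log-concavity, and by Seshadri et al. (2020) for the Luce and Plackett–Luce models. These works also compare the gradient with the curvature. For the general theorem, the only proof we know is that of Vojnović and Yun (2016, 2017), which rests on inequalities from Hayes (2003) and Tropp (2015).

Our ingredients have precedents elsewhere. Bounding likelihood ratios through the Hellinger affinity is classical; see Le Cam (1973) and Ibragimov and Has'minskii (1981). Zhang (2006) combines such bounds with averaging over a prior. Brinda and Klusowski (2018) derive Gaussian decay of the affinity from curvature in exponential families, and apply it to maximum likelihood over a grid. Lemma 3 is an analogue in which the curvature depends on the outcome. Using concavity to reduce a tail bound to an event on a sphere is standard; see Hjort and Pollard (1993).

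Shrinking a convex set towards an optimizer and comparing volumes is a device of Blum and Kalai (1999). The use closest to ours is by Lee, Yun and Jun (2024), who apply it to likelihood ratios to construct confidence sequences. They shrink the whole parameter set and use a Lipschitz bound, which costs a logarithm of the sample size. We shrink only a neighbourhood of the true parameter, and use concavity and a $\chi^2$ bound in place of the Lipschitz bound.

### 1.2 Organization of the Paper

Section 2 sets up the problem and states a key lemma. Section 3 states the error bounds and proves the main one. Section 4 discusses a sharper form, and Section 5 concludes. Appendix A proves the key lemma, and Appendix B treats the two special models.

## 2. Problem Formulation and Notation

Let $n\ge 2$ and $b>0$. The true parameter $\theta^\star$ lies in
$$\Theta=\{\theta\in[-b,b]^n:\ \theta^\top\mathbf 1=0\}.$$

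The observations $(S_1,y_1),\dots,(S_m,y_m)$ are independent. The comparison sets $S_t\subseteq\{1,\dots,n\}$ may be fixed or random, and need not be identically distributed. Their cardinalities lie in a set $K\subseteq\{2,\dots,n\}$, and we write $\kappa=\max K$.

Given $S_t=S$ with $|S|=k$, item $y\in S$ is chosen with probability $p_{y,S}(\theta^\star)$, where
$$p_{y,S}(\theta)=p_k\big((\theta_y-\theta_j)_{j\in S\setminus\{y\}}\big),\qquad p_k(x)=\int_{\mathbb R}\prod_{j=1}^{k-1}F(x_j+z)\,f(z)\,dz.$$
Here $F$ is the noise distribution and $f$ is its density. As the conditions below presuppose, $p_{y,S}$ is positive and twice differentiable on $[-b,b]^n$.

The estimator $\widehat\theta$ is any maximizer over $\Theta$ of $\ell(\theta)=\sum_t\log p_{y_t,S_t}(\theta)$. Its error is
$$\mathsf{MSE}(\widehat\theta,\theta^\star)=\frac1n\|\widehat\theta-\theta^\star\|_2^2 .$$
We centre at the true parameter by setting
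$$U=\Theta-\theta^\star,\qquad g(u)=\ell(\theta^\star+u)-\ell(\theta^\star),\qquad \widehat u=\widehat\theta-\theta^\star .$$
Thus $U$ has dimension $n-1$, and $g(\widehat u)\ge g(0)=0$.

### 2.1 Laplacian Matrices

For $|S|=k$, let $L_S$ be the Laplacian of the complete graph on $S$, so that
$$u^\top L_Su=\sum_{\{i,j\}\subseteq S}(u_i-u_j)^2.$$
Equivalently, $L_S=kP_S$, where $P_S$ is the orthogonal projection onto the zero-sum vectors supported on $S$. Following Vojnović and Yun, define
$$c_k=\frac{\partial p_k(0)}{\partial x_1}=\int_{\mathbb R} f^2F^{k-2}>0,\qquad w(k)=(kc_k)^2,\qquad \frac1{\gamma_{F,k}}=k(k-1)w(k).$$
Let $\sigma_{F,K}$ be any upper bound on $1/\gamma_{F,k}$ over $k\in K$.

The expected weighted Laplacian, which they denote by $L_{\overline{\mathbf M}_{w^\star}}$, and the associated seminorm are
$$L=\frac nm\sum_{t=1}^m\mathbf E\big[w(|S_t|)L_{S_t}\big],\qquad \|u\|^2=\frac mn\,u^\top Lu .$$
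Write $\lambda_2(L)$ for the second smallest eigenvalue of $L$. Since $\widehat u\perp\mathbf 1$ and $\operatorname{trace}L_S=k(k-1)$, we have
$$m\lambda_2(L)\,\mathsf{MSE}(\widehat\theta,\theta^\star)\le\|\widehat u\|^2,\qquad (n-1)\lambda_2(L)\le\operatorname{trace}L\le n\sigma_{F,K}.\tag{1}$$

The weights come from the Fisher information at zero. By symmetry and the chain rule, $p_{y,S}(0)=1/k$ and $\nabla p_{y,S}(0)=c_kL_Se_y$, where $e_y$ is a coordinate vector. In particular,
$$\|\nabla p_{y,S}(0)\|_2^2=k(k-1)c_k^2\le w(k).\tag{2}$$
Let
$$H_{y,S}=\nabla^2(-\log p_{y,S})(0)=k^2\,\nabla p_{y,S}(0)\nabla p_{y,S}(0)^\top-k\,\nabla^2p_{y,S}(0).$$
The last term sums to zero over $y\in S$, because $\sum_yp_{y,S}\equiv1$. Hence
$$\frac1k\sum_{y\in S}H_{y,S}=kc_k^2L_S^2=w(k)L_S.\tag{3}$$

### 2.2 A Key Lemma

The following lemma locates the maximizer of a random concave function from two moment bounds at fixed points.

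**Lemma 1.** *Let $U\subset\mathbb R^n$ be a compact convex set of dimension $d\ge1$ that contains $0$, and let $\|\cdot\|$ be a seminorm. Let $g$ be a random continuous concave function on $U$, defined on a finite probability space, with $g(0)=0$. Suppose that $0<4\alpha\le\beta$ and that, for every $u\in U$,*
$$\mathbf E\,e^{g(u)/2}\le e^{-\alpha\|u\|^2}\qquad\text{and}\qquad \mathbf E\,e^{-g(u)}\le e^{\beta\|u\|^2}.$$
*Then, for every $r>0$,*
$$\mathbf P\big[\,g(u)\ge0\text{ for some }u\in U\text{ with }\|u\|\ge r\,\big]\le 2\left(\frac{4\beta}{\alpha}\right)^{d}e^{-\alpha r^2/2}.$$

The proof is in Appendix A. The first moment bound says that $g$ is unlikely to be large on a distant set of substantial volume. The second, together with concavity, shows that one distant point with $g\ge0$ is likely to produce such a set.

## 3. Maximum Likelihood Estimation

### 3.1 Comparison Sets of Two or More Items

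We use the conditions of Vojnović and Yun. There are constants $A,B,C>0$ such that the following hold whenever $|S|\in K$, $y\in S$ and $\theta\in[-b,b]^n$.

- **A1.** For distinct $i,j\in S$,
$$\frac{\partial^2(-\log p_{y,S}(\theta))}{\partial\theta_i\partial\theta_j}\le A\,(H_{y,S})_{ij}\le0,$$
and $(H_{y,S})_{ij}$ has strictly negative mean over the choice $y$.
- **A2.** $\|\nabla p_{y,S}(\theta)\|_2\le B\,\|\nabla p_{y,S}(0)\|_2$.
- **A3.** $p_{y,S}(\theta)\ge C\,p_{y,S}(0)$.

Setting $\theta=0$ shows that $A\le1$, $B\ge1$ and $C\le1$.

**Theorem 2.** *Suppose that A1, A2 and A3 hold and that $\lambda_2(L)>0$. Let $D=B/(AC)$. Then, with probability at least $1-3/n$,*
$$\mathsf{MSE}(\widehat\theta,\theta^\star)\le 32D^2\sigma_{F,K}\,\frac{n(\log n+2)}{\lambda_2(L)^2}\,\frac1m .$$

We make two remarks before the proof.

First, the original statement also assumes that $\lambda_2(L)\ge32(\sigma_{F,K}/C)\,n\log(n)/m$. We do not need this.

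Second, the original proof applies the inequality of A2 with $\log p_{y,S}$ in place of $p_{y,S}$. We call this the *logarithmic form* of A2. Deducing it directly from A2 and A3 changes $B$ to $B/C$. Our proof gives the stated constant under either form. The logarithmic form also forces $B\ge1$.

**Proof of Theorem 2.** We verify the hypotheses of Lemma 1 in two lemmas. In their proofs, fix $u\in U$ and a set $S$ of cardinality $k\in K$, and abbreviate
$$p_y=p_{y,S}(\theta^\star+u),\qquad p_y^\star=p_{y,S}(\theta^\star),\qquad q_S=w(k)\,u^\top L_Su.$$
Note that $\sum_t\mathbf E\,q_{S_t}=\|u\|^2$.

**Lemma 3.** *The function $g$ is concave, and $\mathbf E\,e^{g(u)/2}\le\exp(-AC\|u\|^2/8)$.*

*Proof.* The function $p_{y,S}$ depends only on differences of coordinates in $S$. The Hessian $(h_{ij})$ of $-\log p_{y,S}$ therefore has zero row sums, and its quadratic form is $-\sum_{\{i,j\}\subseteq S}h_{ij}(u_i-u_j)^2$. By A1,
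$$\nabla^2(-\log p_{y,S})\succeq AH_{y,S}\succeq0\quad\text{on }[-b,b]^n.$$
So $g$ is concave, and at the midpoint of $\theta^\star$ and $\theta^\star+u$,
$$p_{y,S}(\theta^\star+u/2)\ \ge\ \sqrt{p_yp_y^\star}\,\exp\Big(\frac A8u^\top H_{y,S}u\Big)\ \ge\ \sqrt{p_yp_y^\star}+\frac{AC}{8k}\,u^\top H_{y,S}u .\tag{4}$$
The last step uses $e^x\ge1+x$ and A3. Summing over $y\in S$ and using (3) gives
$$\sum_{y\in S}\sqrt{p_yp_y^\star}\le1-\frac{AC}8\,q_S .$$
The left side is the conditional mean of $(p_{y_t}/p^\star_{y_t})^{1/2}$ given $S_t=S$. By independence,
$$\mathbf E\,e^{g(u)/2}\le\prod_{t=1}^m\Big(1-\frac{AC}8\,\mathbf E\,q_{S_t}\Big)\le e^{-AC\|u\|^2/8}.\qquad\blacksquare$$

**Lemma 4.** *Under either form of A2, $\mathbf E\,e^{-g(u)}\le\exp(\kappa^2B^2\|u\|^2/C)$.*

*Proof.* By (2), A2 gives $\|\nabla p_{y,S}(\theta)\|_2\le B\sqrt{w(k)}$. Its logarithmic form gives $\|\nabla p_{y,S}(\theta)\|_2\le p_{y,S}(\theta)\,kB\sqrt{w(k)}$. In both cases,
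$$\sum_{y\in S}\|\nabla p_{y,S}(\theta)\|_2^2\le k^2B^2w(k).$$
These gradients lie in the range of $P_S$, so $p_y-p_y^\star=\int_0^1\nabla p_{y,S}(\theta^\star+su)^\top P_Su\,ds$. By the Cauchy–Schwarz inequality,
$$\sum_{y\in S}(p_y-p_y^\star)^2\le k^2B^2w(k)\,\|P_Su\|_2^2=kB^2q_S.\tag{5}$$
By A3, the conditional mean of $p^\star_{y_t}/p_{y_t}$ given $S_t=S$ is therefore
$$\sum_{y\in S}\frac{(p_y^\star)^2}{p_y}=1+\sum_{y\in S}\frac{(p_y-p_y^\star)^2}{p_y}\le1+\frac{\kappa^2B^2}{C}\,q_S .$$
Average over $S_t$ and multiply over $t$, as in Lemma 3. $\blacksquare$

Lemma 1, with $\alpha=AC/8$ and $\beta=\kappa^2B^2/C$, now gives
$$\mathbf P\big[\|\widehat u\|\ge r\big]\le2\left(\frac{32\kappa^2B^2}{AC^2}\right)^{n-1}e^{-ACr^2/16}\qquad\text{for all }r>0.\tag{6}$$
Take $r^2=32D^2(n-1)(\log n+2)$. If $\|\widehat u\|<r$, the two inequalities in (1) give the asserted bound on the mean squared error.

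It remains to evaluate (6). Put $\rho=B^2/(AC)\ge1$. Then $B^2/(AC^2)\le\rho^2$ and $ACr^2/16=2\rho(n-1)(\log n+2)$. Since $(\rho-1)(\log n+2)\ge\log\rho$, we have
$$e^{\rho(\log n+2)}\ge e^2n\rho.\tag{7}$$
As $\kappa\le n$, the right side of (6) is at most
$$2\left(\frac{32n^2\rho^2}{(e^2n\rho)^2}\right)^{n-1}=2\left(\frac{32}{e^4}\right)^{n-1}\le2\left(\frac35\right)^{n-1}\le\frac3n .$$
The last step holds because $n(3/5)^{n-1}$ equals $6/5$ at $n=2$ and decreases thereafter. This proves Theorem 2. $\blacksquare$

### 3.2 Pair Comparisons and the Luce Choice Model

Vojnović and Yun state bounds with different constants for two special models. The next theorem contains both.

**Theorem 5.** *Let the comparison sets be fixed and of cardinality $k$. Put $L_{\mathbf M}=\frac nm\sum_tL_{S_t}$, and assume that $\lambda_2(L_{\mathbf M})>0$. Suppose that there are $\mu,G>0$ such that, for all $t$ and $y\in S_t$,*
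$$\nabla^2(-\log p_{y,S_t})\succeq\mu L_{S_t}\qquad\text{and}\qquad\|\nabla\log p_{y,S_t}\|_2\le G\qquad\text{on }[-b,b]^n.$$
*Then, with probability at least $1-2/n$,*
$$\mathsf{MSE}(\widehat\theta,\theta^\star)\le\frac{8G^2}{\mu^2}\,\frac{n(\log n+2)}{\lambda_2(L_{\mathbf M})^2}\,\frac1m .$$

The proof is in Appendix B.

For pair comparisons, their conditions are $(\log p_2)''\le-A$ and $(\log p_2)'\le B$ on $[-2b,2b]$, with constants distinct from those in A1 and A2. Since $p_2$ is nondecreasing, we may take $\mu=A$ and $G^2=2B^2$. This gives their bound, whose constant is $(B/A)^2$ and whose Laplacian is $L_{\mathbf M}/4$.

In the Luce model, $p_{y,S}(\theta)=e^{\theta_y}/\sum_{j\in S}e^{\theta_j}$. The gradient of $\log p_{y,S}$ is $e_y-\sum_{j\in S}p_{j,S}e_j$. The Hessian of $-\log p_{y,S}$ has off-diagonal entries $-p_{i,S}p_{j,S}$. We may therefore take $G^2=2$ and $\mu=e^{-4b}/k^2$, which gives their constant $(4k^2e^{4b})^2$.

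## 4. Discussion of Results

Inequality (6) is stronger than Theorem 2. Together with (1), it shows that for every $\delta\in(0,1)$, with probability at least $1-\delta$,
$$\mathsf{MSE}(\widehat\theta,\theta^\star)\le\frac{16}{AC\,\lambda_2(L)\,m}\left((n-1)\log\frac{32\kappa^2B^2}{AC^2}+\log\frac2\delta\right).\tag{8}$$

Under A2 as stated, $\kappa^2$ can be replaced by $4$. To see this, consider the Jacobian $J=(\partial p_{y,S}/\partial\theta_i)_{y,i\in S}$. It has zero row sums, zero column sums and nonpositive off-diagonal entries. Each absolute row or column sum is thus twice a diagonal entry, and so at most $2B\sqrt{w(k)}$. Hence
$$\|J\|_2^2\le\|J\|_1\|J\|_\infty\le4B^2w(k),$$
which replaces the factor $k^2$ in (5) by $4$.

For uniformly random comparison sets of cardinality $k$, we have $\lambda_2(L)=n/((n-1)\gamma_{F,k})$. For fixed $A$, $B$ and $C$, the error is then $O(\gamma_{F,k}\,n/m)$ with probability at least $1-e^{-n}$. This is the order of the Cramér–Rao lower bound that Vojnović and Yun give for unbiased estimators.

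## 5. Conclusion

The maximum likelihood error bound for Thurstone choice models follows from concavity and two moment estimates for a single comparison. Both estimates are linear in the Laplacian of the comparison set. Random sets, unequal cardinalities and outcome-dependent curvature are therefore all handled by taking an expectation.

## Appendix A. Proof of Lemma 1

Let $\mathcal E$ be the event in the lemma, and put $\epsilon=\alpha/(4\beta)\le1/16$. The set $V=\{u\in U:\|u\|\le r\}$ is compact, convex and of dimension $d$. Define its random subset
$$W=\{u\in V:\ \|u\|^2\ge3r^2/4,\ \ g(u)\ge-\alpha r^2/2\}.$$
Draw $v$ uniformly from $V$, independently of $g$. Conditioning on $v$ and applying Markov's inequality to $e^{-g(v)}$ and $e^{g(v)/2}$ gives
$$\mathbf P[g(v)<-2\beta r^2]\le e^{-\beta r^2},\qquad \mathbf P[v\in W]\le e^{\alpha r^2/4}\,e^{-3\alpha r^2/4}=e^{-\alpha r^2/2}.$$

On $\mathcal E$, concavity and $g(0)=0$ provide a point $a\in V$, depending only on $g$, with $\|a\|=r$ and $g(a)\ge0$. The point $z=(1-\epsilon)a+\epsilon v$ lies in $V$ and satisfies
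$$\|z\|^2\ge(1-2\epsilon)^2r^2\ge3r^2/4,\qquad g(z)\ge\epsilon\,g(v).$$
So on $\mathcal E$, either $g(v)<-2\beta r^2$ or $z\in W$.

Given $g$, the point $z$ is uniform on a subset of $V$ of relative volume $\epsilon^d$. Its density is thus at most $\epsilon^{-d}$ times that of $v$. It follows that
$$\mathbf P[\mathcal E]\le\mathbf P[g(v)<-2\beta r^2]+\epsilon^{-d}\,\mathbf P[v\in W]\le2\epsilon^{-d}e^{-\alpha r^2/2}.\qquad\blacksquare$$

## Appendix B. Proof of Theorem 5

The claim is vacuous for $n=2$, so let $n\ge3$. In this appendix, set
$$\|u\|^2=\mu\sum_{t=1}^mu^\top L_{S_t}u,\qquad \widetilde g(u)=g(u)-\tfrac12\|u\|^2,\qquad\rho=\frac{G^2}{k(k-1)\mu}.$$
Evaluating the hypotheses at $\theta=0$ gives $G^2\ge k(k-1)w(k)$ by (2) and $\mu\le w(k)$ by (3). Hence $\rho\ge1$.

We apply Lemma 1 to the concave function $\widetilde g$. The function $\phi(s)=g(s\widehat u)$ on $[0,1]$ satisfies $\phi(0)=0$, $\phi'(1)\ge0$ and $\phi''\le-\|\widehat u\|^2$. Hence $\phi(1)\ge\|\widehat u\|^2/2$, that is, $\widetilde g(\widehat u)\ge0$.

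The first inequality in (4) holds with $\mu L_S$ in place of $AH_{y,S}$. Summing it over $y$ and multiplying over $t$ gives $\mathbf E\,e^{g(u)/2}\le e^{-\|u\|^2/8}$. So $\widetilde g$ satisfies the first moment bound with $\alpha=3/8$.

The $t$-th summand $X_t$ of $g(u)$ satisfies $\mathbf E\,e^{X_t}=1$ and $|X_t|\le x_t:=G\|P_{S_t}u\|_2$. Therefore
$$\mathbf E\,e^{-X_t}=2\,\mathbf E\cosh X_t-1\le2\cosh x_t-1\le e^{x_t^2}.$$
Since $\sum_tx_t^2=(k-1)\rho\|u\|^2$, the function $\widetilde g$ satisfies the second moment bound with $\beta=n\rho\ge(k-1)\rho+1/2$. Also $\beta\ge4\alpha$.

Take $r^2=8\rho(n-1)(\log n+2)$. By Lemma 1 and (7), which holds for every $\rho\ge1$,
$$\mathbf P\big[\|\widehat u\|\ge r\big]\le2\left(\frac{32n\rho}{3(e^2n\rho)^{3/2}}\right)^{n-1}\le2n^{-(n-1)/2}\le\frac2n .$$
As in (1), we have $\mu m\lambda_2(L_{\mathbf M})\,\mathsf{MSE}(\widehat\theta,\theta^\star)\le\|\widehat u\|^2$ and $(n-1)\lambda_2(L_{\mathbf M})\le nk(k-1)$. These give the asserted bound whenever $\|\widehat u\|<r$. $\blacksquare$
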